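\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\sd}{\mathbf{s}}
\newcommand{\Xs}{\mathbf{X}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\co}{c_o^{\downarrow}}
\newcommand{\lqd}{\ell^{q\downarrow}}
\newcommand{\prm}[2]{\langle #1,#2\rangle}

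\title{Ornstein--Uhlenbeck type growth-fragmentations as cascades:\\
short proofs of two limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi proved that Ornstein--Uhlenbeck type growth-fragmentations converge in the
Skorokhod topology when their characteristics converge. We give a short proof,
with the same hypotheses and the same range of exponents. The process is a
multiplicative cascade, and a contraction estimate reduces the problem to its
first generation, which is read off a L\'evy process. The argument needs no
tightness criterion and no estimate on truncated systems, and it yields
convergence in a Wasserstein distance for the uniform norm. We also give a short
proof of Shi's law of large numbers, under a weaker moment assumption.

\medskip\noindent
\emph{MSC:} 60G51, 60J80, 60F17.\\
\emph{Keywords:} growth-fragmentation, Ornstein--Uhlenbeck type process,
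multiplicative cascade, coupling, law of large numbers.
\end{abstract}

\section{Introduction}

A growth-fragmentation \cite{B-CF,B-GF} records the sizes of particles that
fluctuate and break apart, independently of one another. In the
\emph{Ornstein--Uhlenbeck (OU) type} growth-fragmentations of Shi \cite{Shi}, the
logarithm of each size moves as a L\'evy driven OU type process of index
$\theta\in\R$. Splitting is governed by a measure $\nu$ on
\[
 \Sd:=\Big\{\sd=(s_1,s_2,\ldots):\ s_1\ge s_2\ge\cdots\ge0,\ \sum_i s_i\le1\Big\},
\]
a space that we endow with coordinatewise convergence. Writing
$\mathbf 1:=(1,0,\ldots)$ and $\mathbf 0:=(0,0,\ldots)$, one requires only that
\begin{equation}\label{eq:nu}
 \nu(\{\mathbf 1\})=0\qquad\text{and}\qquad\int_\Sd(1-s_1)^2\,\nu(\dd\sd)<\infty ,
\end{equation}
so the splitting times may be dense. Let $\Xs(t)$ be the ranked sequence of sizes
at time $t$.

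Two limit theorems are proved in \cite{Shi}, whose statements we number as in the
arXiv version. The first, and our main subject, is a convergence criterion
\cite[Theorem~3.12]{Shi}: the law of $\Xs$ depends continuously on its
characteristics. The case $\theta=0$ is due to Bertoin \cite[Theorem~2]{B-CF}. The
second is a law of large numbers \cite[Theorem~3.20 and Corollary~3.21]{Shi}. We
reprove both in full (Theorem~\ref{thm:CV} and Corollary~\ref{cor:LLN}), taking
from \cite{Shi} only the definition of the model.

The only earlier proof of the convergence criterion that we know is the original
one. It obtains the finite-dimensional distributions from a coupling of truncated
systems, a bound on the truncation error and a compactness argument in $\ell^q$.
It then verifies Aldous' tightness criterion. These steps rest on a moment
formula, additive martingales, path regularity, a Feller-type property and the
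strong Markov property of $\Xs$.

We use none of these. Follow the largest piece at each split, call its size
$Y(t)$, and suppose that it sheds fragments of sizes $x_j$ at times $b_j$. Then
$\Xs(t)$ consists of $Y(t)$ and of the terms of the sequences
\[
 x_j^{\exp(-\theta(t-b_j))}\,\Xs^j(t-b_j),\qquad b_j\le t,
\]
where the $\Xs^j$ are independent copies of $\Xs$. This recursion is linear in the
$\Xs^j$, and it is a contraction once time is discounted. So two systems are close
as soon as their first generations are (Lemma~\ref{lem:cascade}). To couple the
first generations, we record the relative sizes of the fragments as jumps of extra
coordinates of the driving L\'evy process. A uniform coupling of L\'evy processes
then matches the motions, birth times and birth sizes all at once
(Lemma~\ref{lem:coupling}). A moment bound for a single particle
(Lemma~\ref{lem:moments}) completes the proof.

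The ingredients have a history. Describing the system by cells that survive their
splits is due to Bertoin \cite{B-GF}; see \cite{BM} for branching L\'evy processes
and \cite[Section~4]{Shi} for binary OU type systems. Lemma~\ref{lem:cascade} is an
instance of the contraction method \cite{Roesler}, and is a path-valued analogue of
the coupling bounds of Chen and Olvera-Cravioto \cite{COC} for weighted branching
processes. For self-similar growth-fragmentations, recursive equations and
Wasserstein distances appear in \cite{RW,Ged}, and scaling limits are derived from
those of one cell in \cite{Dadoun,BCR}. Our proof of the law of large numbers
splits the population at an intermediate time, as is done in \cite{AK,AH,Shi}; the
simplification is to make the summands identically distributed.

Section~\ref{sec:cascades} collects the tools. Section~\ref{sec:OUGF} represents
$\Xs$ as a cascade and proves the two theorems. Appendix~\ref{sec:A} checks the
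representation against the original definition.

\section{Multiplicative cascades}\label{sec:cascades}

Fix $T\ge0$, and write $\|f\|:=\sup_{0\le t\le T}|f(t)|$ for a function $f$ of time.
Let $\lqd$ be the set of non-negative non-increasing sequences in $\ell^q$. Let
$\co$ be the set of non-increasing sequences tending to $0$, with the
$\ell^\infty$-distance.

\subsection{Preliminaries: coupling and ranking}

We quote two textbook facts, both of which are also used in \cite{Shi}.

\begin{lem}[Skorokhod; {\cite[Theorem~15.17]{Kallenberg}}]\label{lem:Sk}
Let $L_1,L_2,\ldots,L_\infty$ be L\'evy processes in $\R^k$ such that
$L_n(1)\to L_\infty(1)$ in law. Then they can be coupled so that
$\|L_n-L_\infty\|\to0$ in probability.
\end{lem}

For a countable non-negative family $x\in\ell^q$, let $x^\downarrow$ list its
non-zero terms in non-increasing order, followed by zeros if there are finitely
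many.

\begin{lem}[{\cite[Theorem~3.5]{LL}}, applied to step functions]\label{lem:rank}
For $q\ge1$ and non-negative $x,y\in\ell^q$, we have
$\|x^\downarrow-y^\downarrow\|_{\ell^q}\le\|x-y\|_{\ell^q}$.
\end{lem}

\subsection{A contraction estimate}

A \emph{first generation} is a random family $(Y,(b_j,A_j)_{j\in\N})$, where
$b_j\in(0,\infty)$, the functions $Y$ and $A_j$ are non-negative and c\`adl\`ag on
$[0,\infty)$, and $A_j$ vanishes on $[0,b_j)$. All functions are extended by zero to
negative times. Attach independent copies of this family to the vertices of
$\U:=\bigcup_{k\ge0}\N^k$. The \emph{cascade} $W=(W_u)_{u\in\U}$ is defined, by
induction on the length of $u$, by
\begin{equation}\label{eq:cascade}
 W_\emptyset(t):=Y(t),\qquad W_{ju}(t):=A_j(t)\,W^j_u(t-b_j).
\end{equation}
Here $(Y,(b_j,A_j))$ is the copy at the root, and $W^j$ is the cascade built on the
subtree rooted at $j$.

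\begin{lem}\label{lem:cascade}
Let $q\ge1$ and suppose that $\EE[\|Y\|^q+\sum_j\|A_j\|^q]<\infty$. By dominated
convergence, choose $\lambda\ge0$ with
$\EE\sum_j\e^{-\lambda b_j}\|A_j\|^q\le4^{-q}$.
\begin{enumerate}
\item[(i)] We have $\EE\sum_u\|W_u\|^q<\infty$.
\item[(ii)] Let $(Y',(b_j,A'_j))$ be another first generation on the same probability
space, with the same times $b_j$, such that
\[
 \varepsilon:=\Big(\EE\Big[\|Y'-Y\|^q+\sum_j\|A'_j-A_j\|^q\Big]\Big)^{1/q}\le\frac14 .
\]
Build $W$ and $W'$ from independent copies of the pair of first generations. Then
\[
 \Big(\EE\sum_u\|W'_u-W_u\|^q\Big)^{1/q}
 \le 2\e^{\lambda T/q}\Big(1+2\big(\EE\|Y\|^q\big)^{1/q}\Big)\,\varepsilon .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For random families of functions $V=(V_u)$ and $B=(B_j)$, define the seminorms
\[
 \Nn(V):=\Big(\EE\sum_u\sup_{t\le T}\e^{-\lambda t}|V_u(t)|^q\Big)^{1/q},\qquad
 \rho(B):=\Big(\EE\sum_j\e^{-\lambda b_j}\|B_j\|^q\Big)^{1/q}.
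\]
Given copies $V^j$ of $V$ independent of $(b_j,B_j)_j$, write $B*V$ for the family
of functions $t\mapsto B_j(t)V^j_u(t-b_j)$, indexed by $(j,u)$. Since
$\e^{-\lambda t}=\e^{-\lambda b_j}\e^{-\lambda(t-b_j)}$, independence gives
\begin{equation}\label{eq:product}
 \Nn(B*V)\le\rho(B)\,\Nn(V).
\end{equation}
By induction, the $k$-th generation of $W$ has seminorm at most $\rho(A)^k\Nn(Y)$.
As $\rho(A)\le1/2$, summing over $k$ gives $\Nn(W)\le2(\EE\|Y\|^q)^{1/q}$, which
proves (i).

In (ii) we have $\rho(A')\le\rho(A)+\varepsilon\le1/2$, so $\Nn(W')<\infty$ for the
same reason. The family $W'-W$ equals $Y'-Y$ at the root, and
$(A'-A)*W+A'*(W'-W)$ elsewhere. By \eqref{eq:product},
\[
 \Nn(W'-W)\le\varepsilon+\varepsilon\,\Nn(W)+\tfrac12\,\Nn(W'-W).
\]
Hence $\Nn(W'-W)\le2\varepsilon(1+\Nn(W))$. Removing the discount costs a factor
$\e^{\lambda T/q}$.
\end{proof}

\section{OU type growth-fragmentations}\label{sec:OUGF}

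\subsection{The model and its cascade}

The \emph{characteristics} $(\sigma,c,\nu,\theta)$ consist of $\sigma\ge0$,
$c,\theta\in\R$ and a measure $\nu$ satisfying \eqref{eq:nu}. Set
\[
 a:=c+\sigma^2/2,\qquad m(\dd\sd):=\sigma^2\delta_{\mathbf 1}(\dd\sd)+(1-s_1)^2\nu(\dd\sd).
\]
Let $(\sd(t))_{t>0}$ be a Poisson point process with intensity $\nu$, with
$\sd(t):=\mathbf 1$ when there is no atom at $t$. From it and an independent
Brownian motion, the L\'evy--It\^o construction produces a L\'evy process $\xi$ with
jumps $\log s_1(t)$ and Laplace exponent
\[
 \Phi(z):=\log\EE\,\e^{z\xi(1)}
 =\tfrac12\sigma^2z^2+cz+\int_\Sd\big(s_1^z-1+z(1-s_1)\big)\nu(\dd\sd),\qquad z>0.
\]
We call $(\xi,\sd)$ a \emph{driving pair}. The OU type process of index $\theta$
driven by $\xi$ and started from $y$ is $\e^{-\theta t}y+Z(t)$, where
\begin{equation}\label{eq:Z}
 Z(t):=\int_0^t\e^{-\theta(t-r)}\dd\xi(r)=\xi(t)-\theta\int_0^t\e^{-\theta(t-r)}\xi(r)\,\dd r .
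\end{equation}
An atom equal to $\mathbf 0$ sends $\xi$ and $Z$ to $-\infty$ forever.

The following is \cite[Definitions~2.1, 2.2 and~3.1]{Shi}, written in terms of sizes.

\begin{dfn}\label{dfn:model}
For $\ell\ge0$, let $B_\ell:=\{\sd:s_2>\e^{-\ell}\}\cup\{\mathbf 0\}$, which has
finite $\nu$-measure by \eqref{eq:nu}. The \emph{system of level $\ell$} starts from
one particle of size $1$, and its particles evolve independently. Each log-size is
an OU type process of index $\theta$, driven by a L\'evy process with exponent
\[
 \psi_\ell(z):=\Phi(z)-\int_{B_\ell}(s_1^z-1)\,\nu(\dd\sd).
\]
At rate $\nu(\dd\sd)$, $\sd\in B_\ell$, a particle of size $x$ is replaced by
children of sizes $xs_i$, for $i=1$ and for those $i\ge2$ with $s_i>\e^{-\ell}$.
Particles of size zero are discarded. The systems are nested: level $\ell'<\ell$ is
obtained from level $\ell$ by erasing the children with $i\ge2$ and
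$s_i\le\e^{-\ell'}$, together with their descendants. The \emph{OU type
growth-fragmentation} $\Xs(t)=(X_1(t),X_2(t),\ldots)$ ranks the sizes at time $t$ in
the increasing union of these systems.
\end{dfn}

Given a driving pair, a \emph{list} is a random sequence $(b_j,i_j)_{j\in\N}$ of
distinct elements of $(0,\infty)\times\{2,3,\ldots\}$ that contains every $(b,i)$
with $s_i(b)>0$. It may contain other elements and depend on extra randomness. It
defines a first generation by
\begin{equation}\label{eq:A}
 Y(t):=\e^{Z(t)},\qquad
 A_j(t):=\big(Y(b_j-)\,s_{i_j}(b_j)\big)^{\exp(-\theta(t-b_j))}\quad\text{for }t\ge b_j .
\end{equation}
The superfluous elements of the list have $A_j=0$.

\begin{prop}\label{prop:rep}
For any list, the non-zero terms of the cascade $(W_u(t))_{u\in\U}$ generated by
\eqref{eq:A} form a realization, jointly for all $t\ge0$, of the sizes in
Definition~\ref{dfn:model}.
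\end{prop}

This amounts to giving a first child the same label as its parent; the details are
in Appendix~\ref{sec:A}. From now on we take $\Xs(t)=W(t)^\downarrow$.

\subsection{The convergence criterion}

For $n\in\bar\N:=\N\cup\{\infty\}$, let $\Xs_n$ have characteristics
$(\sigma_n,c_n,\nu_n,\theta_n)$. The associated objects carry the index $n$. Put
$\bar\theta:=\sup_{n\in\bar\N}\theta_n$.

\begin{thm}\label{thm:CV}
Suppose that $\nu_n(\{\mathbf 0\})=0$ for all $n\in\bar\N$, and that, as $n\to\infty$,
\begin{equation}\label{eq:hyp}
 \theta_n\to\theta_\infty,\qquad a_n\to a_\infty,\qquad
 m_n\to m_\infty\ \text{ weakly on }\Sd .
\end{equation}
Let $T\ge0$ and $q>2(\e^{\bar\theta T}\vee1)$. Then each $\Xs_n$ is almost surely
c\`adl\`ag in $\lqd$ on $[0,T]$, and can be coupled with $\Xs_\infty$ so that
\begin{equation}\label{eq:W}
 \lim_{n\to\infty}\EE\Big[\sup_{t\le T}\|\Xs_n(t)-\Xs_\infty(t)\|_{\ell^q}^q\Big]=0 .
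\end{equation}
In particular, $\Xs_n$ converges weakly to $\Xs_\infty$ in the Skorokhod spaces
$D([0,T],\lqd)$ and $D([0,\infty),\co)$.
\end{thm}

The last sentence is \cite[Theorem~3.12]{Shi}. We assume the hypotheses of the
theorem for the rest of this subsection. Let $C$ be a bound for all $|a_n|$ and
$m_n(\Sd)$, and set
\[
 p:=2(\e^{\bar\theta T}\vee1)<q,\qquad K:=\exp\big(T\sup_n|\theta_n|\big),
\]
so that
\begin{equation}\label{eq:range}
 2/p\le\e^{-\theta_nt}\le K,\qquad t\in[0,T],\ n\in\bar\N .
\end{equation}
We need two lemmas about the first generation.

\begin{lem}[Moments]\label{lem:moments}
Every moment of $S_n:=\|Y_n\|^p+\sum_j\|A_{n,j}\|^p$ is bounded uniformly in
$n\in\bar\N$.
\end{lem}

\begin{proof}
We drop the index $n$. Since $\|Y\|\ge1$, \eqref{eq:range} gives
$\|A_j\|^p\le\|Y\|^{Kp}s_{i_j}(b_j)^2$, and $\|A_j\|=0$ if $b_j>T$. As
$\sum_{i\ge2}s_i^2\le(1-s_1)^2$, we obtain
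\[
 S\le\|Y\|^{Kp}(1+Q),\qquad\text{where } Q:=\sum_{t\le T}(1-s_1(t))^2 .
\]
By the Cauchy--Schwarz inequality, it suffices to bound the moments of $Q$ and of
$\|Y\|$. The exponential formula for Poisson processes gives
\[
 \EE\,\e^{Q}=\exp\Big(T\int_\Sd\big(\e^{(1-s_1)^2}-1\big)\nu(\dd\sd)\Big)\le\e^{2TC}.
\]
Next, $s_1^z\le\e^{-z(1-s_1)}\le1-z(1-s_1)+z^2(1-s_1)^2/2$, so
$\Phi(z)\le C(z+z^2)$ for $z>0$. The process
$I(t):=\e^{\theta t}Z(t)=\int_0^t\e^{\theta r}\dd\xi(r)$ has independent increments,
and $\exp\big(zI(t)-\int_0^t\Phi(z\e^{\theta r})\dd r\big)$ is its exponential
martingale. By the maximal inequality, for all $x,z>0$,
\[
 \PP(\|Y\|>\e^x)\le\PP\Big(\sup_{t\le T}I(t)>x/K\Big)
 \le\exp\big(-zx/K+TC(zK+z^2K^2)\big).
\]
Since $z$ is arbitrary, this bounds every moment of $\|Y\|$.
\end{proof}

In the couplings below, the copy of the objects with index $\infty$ may depend on
$n$; its law does not.

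\begin{lem}[Coupling]\label{lem:coupling}
Each driving pair $(\xi_n,\sd_n)$ can be coupled with $(\xi_\infty,\sd_\infty)$ so that
\[
 \delta_n:=\|\xi_n-\xi_\infty\|+\sup_{t\le T,\ i\ge2}|s_{n,i}(t)-s_{\infty,i}(t)|
 \longrightarrow0\quad\text{in probability.}
\]
\end{lem}

\begin{proof}
For $i\ge2$, let $\eta_{n,i}(t):=\sum_{r\le t}s_{n,i}(r)^3$, which is finite by
\eqref{eq:nu}. Fix $k\ge2$. Then $L_n:=(\xi_n,\eta_{n,2},\ldots,\eta_{n,k})$ is a
L\'evy process in $\R^k$. For purely imaginary $z_1,\ldots,z_k$, the
L\'evy--Khintchine formula reads
$\EE\,\e^{z\cdot L_n(1)}=\exp\big(a_nz_1+\int_\Sd F\,\dd m_n\big)$, where
\[
 F(\sd):=\frac{s_1^{z_1}\exp\big(\sum_{i=2}^kz_is_i^3\big)-1+z_1(1-s_1)}{(1-s_1)^2},
 \qquad F(\mathbf 1):=\frac{z_1(z_1-1)}2 .
\]
Because $\sum_{i\ge2}s_i^3\le(1-s_1)^3$, Taylor's formula gives
$F(\sd)=F(\mathbf 1)+O(1-s_1)$ as $s_1\to1$. Thus $F$ is bounded and continuous on
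$\Sd\setminus\{\mathbf 0\}$. No $m_n$, $n\in\bar\N$, charges $\mathbf 0$, so
\eqref{eq:hyp} implies that $L_n(1)\to L_\infty(1)$ in law.

By Lemma~\ref{lem:Sk}, we may assume that $d_n:=\|L_n-L_\infty\|\to0$ in probability.
A driving pair is encoded by $(\xi,\eta_2,\eta_3,\ldots)$, a random element of a
Polish space. We can therefore complete $L_n$ and $L_\infty$ to driving pairs, by
sampling from the regular conditional laws.

On $[0,T]$, the jumps of $L_n$ and $L_\infty$ differ by at most $2d_n$. Moreover,
$|x-y|^3\le|x^3-y^3|$ for $x,y\ge0$, and $s_i\le1/k$ for $i>k$. Hence
\[
 \delta_n\le d_n+(2d_n)^{1/3}+1/k .
\]
So for every $k$ and all large $n$, there is a coupling with
$\PP(\delta_n>2/k)\le1/k$. It remains to let $k=k(n)$ tend to infinity slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CV}]
We have $\|Y_n\|^q+\sum_j\|A_{n,j}\|^q\le S_n^{q/p}$. By Lemmas~\ref{lem:moments}
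and~\ref{lem:cascade}(i), $\sum_u\|W_{n,u}\|^q<\infty$ almost surely. Each $W_{n,u}$
is c\`adl\`ag, so $W_n$ is c\`adl\`ag in $\ell^q(\U)$ on $[0,T]$ by dominated
convergence. By Lemma~\ref{lem:rank}, $\Xs_n$ is c\`adl\`ag in $\lqd$.

Take the coupling of Lemma~\ref{lem:coupling}, and use one list for both driving
pairs, obtained by merging a list for each. We claim that
\[
 \Delta_n:=\|Y_n-Y_\infty\|\vee\sup_j\|A_{n,j}-A_{\infty,j}\|\longrightarrow0
 \quad\text{in probability.}
\]
Indeed, the second expression in \eqref{eq:Z} shows that $\|Z_n-Z_\infty\|\to0$ in
probability, since $\delta_n\to0$ and $\theta_n\to\theta_\infty$. The variables
$H_n:=\|Y_n\|\vee\|Y_\infty\|$ are bounded in probability, so
$\|Y_n-Y_\infty\|\le H_n\|Z_n-Z_\infty\|\to0$ in probability. For $b_j\le T$, the
birth sizes $Y(b_j-)s_{i_j}(b_j)$ in the two systems lie in $[0,H_n]$ and differ by
at most $\|Y_n-Y_\infty\|+H_n\delta_n$. The claim now follows from \eqref{eq:A} and
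\eqref{eq:range}, because $(x,y)\mapsto x^y$ is uniformly continuous on
$[0,R]\times[2/p,K]$ for every $R$.

For non-negative functions, $\|f-g\|^p\le\|f\|^p+\|g\|^p$. Therefore
\[
 D_n:=\|Y_n-Y_\infty\|^q+\sum_j\|A_{n,j}-A_{\infty,j}\|^q
 \le\Delta_n^{q-p}(S_n+S_\infty)\le(S_n+S_\infty)^{q/p}.
\]
By Lemma~\ref{lem:moments}, the first bound shows that $D_n\to0$ in probability, and
the second that $(D_n)$ is bounded in $L^2$. Hence $\EE D_n\to0$.

For large $n$, apply Lemma~\ref{lem:cascade}(ii) with $W=W_\infty$, $W'=W_n$ and
$\varepsilon^q=\EE D_n$. The same $\lambda$ serves for all $n$, since superfluous
elements of the list have $A_{\infty,j}=0$. With Lemma~\ref{lem:rank}, we obtain
\[
 \EE\Big[\sup_{t\le T}\|\Xs_n(t)-\Xs_\infty(t)\|^q_{\ell^q}\Big]
 \le\EE\sum_u\|W_{n,u}-W_{\infty,u}\|^q=O(\EE D_n)\longrightarrow0 .
\]
This is \eqref{eq:W}. Weak convergence in $D([0,T],\lqd)$ follows, as the Skorokhod
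distance is at most the uniform distance. The usual metric on $D([0,\infty),\co)$
\cite[Section~3.5]{EK} is at most $\e^{-T}$ plus the uniform distance on $[0,T]$.
Since $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^q}$, and \eqref{eq:W} holds for every
$T$ with a suitable $q$, weak convergence holds in this space too.
\end{proof}

\begin{rem}
For $\theta\ne0$, the sum $\sum_iX_i(t)^q$ divided by its mean is in general not a
martingale, as the case $\nu=0$, $\sigma>0$ shows. The martingale arguments for path
regularity and tightness in \cite{Shi} therefore require exponents that vary with
time. In the proof above, the exponents $\e^{-\theta t}$ only enter the weights
$A_j$, and one value of $q$ serves for the whole cascade.
\end{rem}

\subsection{The law of large numbers}

We now consider one process $\Xs$, and allow $\nu(\{\mathbf 0\})>0$. Let $\#\sd$ be the
number of non-zero terms of $\sd$. Assume that
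\begin{equation}\label{eq:LLNhyp}
 \theta>0,\qquad \kappa_0:=\int_\Sd(\#\sd-1)\,\nu(\dd\sd)\in(0,\infty),\qquad
 \int_\Sd\sum_{i:\,0<s_i<1/2}\log|\log s_i|\;\nu(\dd\sd)<\infty .
\end{equation}
Then $B_\infty:=\{\sd:\#\sd\ne1\}$ has finite measure $\beta:=\nu(B_\infty)$, and $\Xs$ is
the system of level $\ell=\infty$ (see Appendix~\ref{sec:A}). Its number of particles
$N(t)$ is a continuous-time Galton--Watson process with mean $\e^{\kappa_0t}$. The
martingale $M_t:=\e^{-\kappa_0t}N(t)$ has an almost sure limit $M_\infty$. We use two
classical facts about it. If
\begin{equation}\label{eq:LlogL}
 \int_{B_\infty}\#\sd\,\log^+(\#\sd)\,\nu(\dd\sd)<\infty,
\end{equation}
then $M_t\to M_\infty$ in $L^1$, and $M_\infty>0$ almost surely on survival
\cite[Section~III.7]{AN}. If, for some $\gamma\in(1,2]$,
\begin{equation}\label{eq:gamma}
 \int_{B_\infty}(\#\sd)^\gamma\,\nu(\dd\sd)<\infty,
\end{equation}
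then the convergence holds in $L^\gamma$ \cite[Theorem~5]{Biggins}.

The measure $\Lambda:=\int_{B_\infty}\sum_{i\le\#\sd}\delta_{\log s_i}\,\nu(\dd\sd)$ has
mass $\beta+\kappa_0$. Add to a L\'evy process with exponent $\psi_\infty$ an
independent compound Poisson process with L\'evy measure $\Lambda$. Let $\chi$ be the
OU type process of index $\theta$ driven by this sum and started from $0$. By
\eqref{eq:LLNhyp}, the L\'evy measure of the sum integrates $\log|y|$ at infinity.
Hence $\chi(t)$ converges in law to the invariant distribution $\Pi_0$ of $\chi$
\cite[Theorem~17.5]{Sato}. Let $\tilde\Pi_0$ be the image of $\Pi_0$ under
$y\mapsto\e^y$. This is the limit law of \cite{Shi}, because the sum has exponent
$\kappa(z)-\kappa_0$, where
$\kappa(z):=\Phi(z)+\int_\Sd\sum_{i\ge2}s_i^z\,\nu(\dd\sd)$ is the cumulant.

\begin{thm}\label{thm:LLN}
Assume \eqref{eq:LLNhyp}. For every bounded continuous function $f$ on $(0,\infty)$,
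\[
 R_t:=\e^{-\kappa_0t}\sum_{i\le N(t)}f(X_i(t))-\prm{\tilde\Pi_0}{f}M_t
 \underset{t\to\infty}{\longrightarrow}0\quad\text{in }L^1 .
\]
\end{thm}

\begin{cor}[Law of large numbers]\label{cor:LLN}
Assume \eqref{eq:LLNhyp} and \eqref{eq:LlogL}, and let $f$ be as above. Then
$\e^{-\kappa_0t}\sum_{i\le N(t)}f(X_i(t))\to\prm{\tilde\Pi_0}{f}M_\infty$ in $L^1$, and in
$L^\gamma$ under \eqref{eq:gamma}. Conditionally on survival,
$N(t)^{-1}\sum_{i\le N(t)}f(X_i(t))\to\prm{\tilde\Pi_0}{f}$ in probability.
\end{cor}

\begin{proof}
We have $R_t\to0$ in probability and $|R_t|\le2M_t\sup|f|$. By uniform integrability,
$R_t\to0$ in $L^\gamma$ whenever $M_t$ converges in $L^\gamma$, $\gamma\ge1$. On survival
$M_\infty>0$, so $R_t/M_t\to0$ in probability.
\end{proof}

\begin{rem}
Under \eqref{eq:gamma}, this is \cite[Theorem~3.20 and Corollary~3.21]{Shi}. It is
noted there that the original proof does not extend to \eqref{eq:LlogL}. For almost
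sure results under $L\log L$ conditions, when the mean semigroup converges in a
stronger sense, see \cite{AH,BBC}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
Let $\Zs_t$ be the point measure of the log-sizes at time $t$. Consider the particles
alive at time $t$ whose ancestral line has split exactly $k$ times, at times
$t_1<\cdots<t_k$ and with logarithmic displacements $y_1,\ldots,y_k$. Their mean number
is $\e^{-\beta t}\prod_{j\le k}\dd t_j\,\Lambda(\dd y_j)$. This is $\e^{\kappa_0t}$ times
the law of a Poisson process on $[0,t]\times\R$ with intensity $\dd r\,\Lambda(\dd y)$.
Between splits, the line is driven by an independent L\'evy process with exponent
$\psi_\infty$. We thus have the many-to-one formula
\begin{equation}\label{eq:mto}
 \EE\prm{\Zs_t}{g}=\e^{\kappa_0t}\,\EE\,g(\chi(t)),\qquad g\text{ bounded and measurable.}
\end{equation}

We must show that
$J(g):=\limsup_{t\to\infty}\e^{-\kappa_0t}\,\EE|\prm{\Zs_t}{g}|$ vanishes for every bounded
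continuous $g$ with $\prm{\Pi_0}{g}=0$. By \eqref{eq:mto},
$J(g)\le J(\tilde g)+\prm{\Pi_0}{|g-\tilde g|}$ for any other such function $\tilde g$.
Bounded Lipschitz functions are dense in $L^1(\Pi_0)$, so after scaling we may assume
that $|g(x)-g(y)|\le1\wedge|x-y|$.

Fix $h>0$, and let $z_1,\ldots,z_{N(t)}$ be the atoms of $\Zs_t$. Lifetimes are
exponential and the motion is given by \eqref{eq:Z}. So the descendants of $z_i$ at time
$t+h$ form the translate by $\e^{-\theta h}z_i$ of a copy $\Zs^i_h$ of $\Zs_h$, and these
copies are independent of each other and of $\Zs_t$. Ignore the translations, and set
$V_i:=\prm{\Zs^i_h}{g}$. By \eqref{eq:mto}, the error satisfies
\[
 \EE\Big|\prm{\Zs_{t+h}}{g}-\sum_{i\le N(t)}V_i\Big|
 \le\e^{\kappa_0h}\,\EE\sum_{i\le N(t)}\big(1\wedge\e^{-\theta h}|z_i|\big)
 =\e^{\kappa_0(t+h)}\,\EE\big[1\wedge\e^{-\theta h}|\chi(t)|\big].
\]
The $V_i$ are i.i.d.\ and integrable, with mean $\e^{\kappa_0h}\EE\,g(\chi(h))$. By the
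law of large numbers in $L^1$, for each $\varepsilon>0$ there is a constant $C_\varepsilon$
such that $\EE|V_1+\cdots+V_k|\le k(|\EE V_1|+\varepsilon)+C_\varepsilon$ for all $k$. Apply
this conditionally on $N(t)=k$, divide by $\e^{\kappa_0(t+h)}$, and let $t\to\infty$ and then
$\varepsilon\to0$. We obtain
\[
 J(g)\le|\EE\,g(\chi(h))|+\int_\R\big(1\wedge\e^{-\theta h}|y|\big)\,\Pi_0(\dd y).
\]
Both terms tend to $0$ as $h\to\infty$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:rep}}\label{sec:A}

Call $u\in\U$ a cell. Let $(\xi_u,\sd_u)$ be its driving pair and $Y_u$ the corresponding
copy of $Y$. Its birth time $\tau_u$ is the sum of the times $b_j$ along its ancestral line.
Each weight in \eqref{eq:A} satisfies $A_j(t+r)=A_j(t)^{\exp(-\theta r)}$ for $t\ge b_j$ and
$r\ge0$, and this relation is preserved under products. Thus \eqref{eq:cascade} gives
\[
 W_u(\tau_u+r)=W_u(\tau_u)^{\exp(-\theta r)}\,Y_u(r),\qquad r\ge0 .
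\]
So from the birth of a non-zero cell onwards, $\log W_u$ is an OU type process driven by
$\xi_u$. By \eqref{eq:A}, at each age $b$ the cell gives birth to cells of sizes
$W_u((\tau_u+b)-)\,s_{u,i}(b)$, $i\ge2$, while its own size is multiplied by $s_{u,1}(b)$. The
children receive independent driving pairs. The list only affects their labels and the cells
of size zero.

Fix $\ell$, and erase every cell born with relative size $s_i\le\e^{-\ell}$, together with its
descendants. A remaining cell can have remaining children, or be killed, only at its atoms
in $B_\ell$. These atoms form a Poisson process with finite intensity $\nu|_{B_\ell}$. By the
L\'evy--It\^o decomposition, leaving their jumps out of $\xi_u$ gives a L\'evy process that is
independent of them and has exponent $\psi_\ell$.

Cut the life of each cell at these atoms. Regard each piece as a particle, and the next piece
as its first child. By the strong Markov property of the driving pair, the pieces are driven by
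independent and identically distributed data, so they form the system of level $\ell$. These
systems are nested as Definition~\ref{dfn:model} requires. Their union contains every non-zero
cell, since a cell has finitely many ancestors. Finally, when $\nu(B_\infty)<\infty$, the same
argument applies with $\ell=\infty$, and then no non-zero cell is erased. \qed

\end{document}
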